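\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\mathcal G}
\def\vol{\mathrm{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Volume and the codimension-one stable norm on $T^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp upper bound for the volume of a Riemannian three-torus in terms of its stable norm on $H_2(T^3,\R)$, with equality only for flat metrics. The metric may be far from flat and need not have any symmetry. We assume instead that the stable norm is $C^{1,1}$ and that the minimal foliations satisfy an integrability condition.

Under that condition, a flat three-torus is determined by its stable norm and volume, and also by the volume spectra of its finite covers. We do not know whether the condition is automatic.
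\end{abstract}

\maketitle

\section{Introduction}

Hopf \cite{hopf} for $n=2$, and Burago--Ivanov \cite{BI94} for every $n$, proved that a Riemannian torus $T^n$ all of whose geodesics minimize in the universal cover is flat. Bangert \cite{bangert-icm} asked for a version of this theorem for hypersurfaces: is $T^n$ flat if each primitive class in $H_{n-1}(T^n,\Z)$ contains a foliation by minimal tori? His hypothesis amounts to differentiability of the stable norm on $H_{n-1}(T^n,\R)$ away from the origin (see \cite{cgn} and \cite[Appendix A]{nguyen}).

Marques--Neves--Sun \cite{mns} and, independently, Nguyen \cite{nguyen} showed that the answer is no for $n\geq3$. On $T^3$ they even found non-flat metrics with exactly the stable norm of a flat metric $g_0$. These examples have less volume than $g_0$, and both papers raise the following problem (see \cite[Section 1]{mns} and \cite[Question 1.7]{nguyen}).
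\medskip

\noindent{\bf Problem.} {\em If $g$ has the same volume and the same stable norm on $H_{n-1}(T^n,\R)$ as a flat metric, must $g$ be flat?}
\medskip

For $n\geq 3$, positive answers were known when $g$ is close to $g_0$ in the smooth topology \cite[Theorem 1.2]{mns}, and when $n=3$ and $g$ has a free isometric circle action \cite[Theorem 1.6]{nguyen}. We treat metrics on $T^3$ that have neither property, under an assumption on their minimal foliations.

Fix a unit-volume flat metric $g_0$ on $T^3$, and let $S^2$ be its unit sphere in $H^1(T^3,\R)$.

\begin{defi}\label{def.spread}
A \emph{regular minimal foliation} of $(T^3,g)$ in the direction $p\in S^2$ is a closed $1$-form in the class $p$ of the form $\alpha=fX^\flat$, where $X$ is a continuous divergence-free unit vector field, $f>0$, and $f,1/f\in L^\infty$.

We say that $g$ has \emph{integrable spread} if there is $\lambda\in L^1(S^2)$ such that almost every direction $p$ has a regular minimal foliation with $1/f\leq\lambda(p)$.
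\end{defi}

The leaves are the level sets of the local primitives of $\alpha$, and $1/f$ is the Jacobi field measuring the distance between neighboring leaves. Nothing is required of a null set of directions, and no quantitative upper bound on $f$ is required. The condition is unaffected by scaling $g$ or by changing $g_0$. It holds for the examples on $T^3$ in \cite{mns,nguyen}, where the explicit formulas for the foliations allow a constant $\lambda$.

\begin{thm}\label{thm.rigidity}
Let $g$ be a smooth metric on $T^3$ with integrable spread and with the same stable norm on $H_2(T^3,\R)$ as $g_0$. Then
$$\vol_g(T^3)\leq 1,$$
and equality holds if and only if $g=\Phi^*g_0$ for a diffeomorphism $\Phi$ homotopic to the identity.
\end{thm}

We obtain an exact formula for $1-\vol_g(T^3)$ as the integral of a non-negative function; see \eqref{deficit}.

The inequality is not confined to Euclidean stable norms. Let $W\subset H_1(T^3,\R)$ be the unit ball of the norm dual to the stable norm under the intersection pairing. Let $|W|$ be its volume, normalized so that $H_1(T^3,\Z)$ has covolume one.

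\begin{thm}\label{thm.inequality}
Let $g$ be a smooth metric on $T^3$ with integrable spread whose stable norm on $H_2(T^3,\R)$ is locally $C^{1,1}$ away from the origin. Then
$$\vol_g(T^3)^2\leq\frac{3}{4\pi}|W|,$$
and equality holds if and only if $g$ is flat.
\end{thm}

Thus, in this class, the stable norm and the volume together detect the failure of flatness in Bangert's question. No upper bound for the volume in terms of the stable norm holds for general metrics. Indeed, inflating a small ball makes the volume arbitrarily large while the stable norm stays bounded.

We show in Proposition \ref{prop.circle} that a metric with Euclidean stable norm and a free isometric circle action has integrable spread. Hence Theorem \ref{thm.rigidity} contains \cite[Theorem 1.6]{nguyen}. It also gives a global result in higher dimensions.

\begin{thm}\label{thm.higher}
Let $n\geq4$ and let $g$ be a smooth metric on $T^n=T^3\times T^{n-3}$, invariant under translations of the second factor, with the same stable norm on $H_{n-1}(T^n,\R)$ as a unit-volume flat metric. Let $\hat g$ be the quotient metric on $T^3$ multiplied by the volume of the fibers, and assume that $\hat g$ has integrable spread. Then $\vol_g(T^n)\leq1$, with equality only if $g$ is isometric to that flat metric.

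The assumption on $\hat g$ holds automatically if $g$ is invariant under translations of the last $n-2$ coordinates.
\end{thm}

Following \cite{mns}, two metrics have \emph{strongly coinciding} volume spectra if their lifts to every finite cover have the same widths. That paper proves that flat tori are locally rigid in this sense and conjectures that they are globally rigid.

\begin{cor}\label{cor.spectrum}
A smooth metric on $T^3$ with integrable spread whose volume spectrum strongly coincides with that of $g_0$ is isometric to $g_0$.
\end{cor}

These results fall short of a full solution of the Problem. We have not been able to decide whether a Euclidean stable norm forces integrable spread. For $n=3$ this is the only remaining issue. For $n\geq4$ the Problem remains open for general metrics without symmetry.

\subsection{Remarks about the proofs}

The proof in \cite{mns} expands area and volume around $g_0$, and the proof in \cite{nguyen} passes to a two-dimensional quotient. Neither is available here. We recover the volume from the Gauss maps that send a direction $p$ to the unit normal, at a fixed point, of the foliation in that direction. These maps have degree $\pm1$, so the integral of their Jacobians gives the volume. We then estimate that integral one direction at a time.

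Dimension three enters because the leaves are surfaces. The derivatives of the normal with respect to $p$ are divergence-free fields tangent to the leaves, and on a surface the determinant of two such fields has a topological integral. This fact underlies Keller's duality for planar conductors \cite{keller} and the planar case of Serre's compensated integrability \cite{serre}.

We also borrow three other ideas. The sign of the Jacobian comes from transversality of least area tori, which goes back to Freedman--Hass--Scott \cite{fhs}; its linear counterpart is the univalence theorem of Alessandrini--Nesi \cite{an}. The Lipschitz estimate for minimal foliations follows Moser \cite{moser} and Solomon \cite{solomon}. Lemma \ref{lemm.excess} is an analogue of an estimate of Evans--Gomes \cite{eg} in weak KAM theory.

The integrability of $\lambda$ is used only once, to show that the Gauss maps have finite energy. Without it, part of their degree could be carried by a null set of directions.

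\section{Notation}

We use $g_0$ to identify $\R^3$ with its dual, and hence with $H^1(T^3,\R)$ and $H_1(T^3,\R)$. For constant vectors, $p\cdot y$, $|p|$ and $\det$ refer to $g_0$. The area element of $S^2$ is $dp$. A direction is \emph{rational} if it is a multiple of an integral class. For vector fields and forms on $T^3$, the symbols $\langle\cdot,\cdot\rangle$, $|\cdot|_g$, $\flat$, the divergence and $dV$ refer to $g$. We write $V=\vol_g(T^3)$, and $C$ denotes a constant depending only on $g$ and $g_0$.

Let $N(p)$ be the stable norm of the Poincar\'e dual of $p$. We use the standard formula (see \cite{federer,cgn})
\begin{equation}\label{cell}
N(p)=\inf_{\psi\in C^\infty(T^3)}\int_{T^3}|p+d\psi|_g\,dV.
\end{equation}
The stable norm of $g_0$ is $N(p)=|p|$. In general, $N$ is the support function of $W$. For a flat metric, $W$ is an ellipsoid of volume $\frac{4\pi}3V^2$, and every centered ellipsoid arises in this way.

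The \emph{flux} of an integrable divergence-free vector field $Y$ is $[Y]=\int_{T^3}Y\,dV\in\R^3$. If $\alpha$ is a bounded closed $1$-form in the class $p$, then
\begin{equation}\label{pairing}
\int_{T^3}\alpha(Y)\,dV=p\cdot[Y].
\end{equation}
In particular, $|Y|_g\leq1$ implies $[Y]\in W$. A \emph{calibration for $p$} is a continuous divergence-free unit field $X$ with $p\cdot[X]=N(p)$. If $N$ is differentiable at $p$, then $[X]=\nabla N(p)$.

If $fX^\flat$ is a regular minimal foliation in the direction $p$, then $N(p)\leq\int f\,dV=p\cdot[X]\leq N(p)$. Hence $X$ is a calibration for $p$ and
\begin{equation}\label{mass}
\int_{T^3}f\,dV=N(p).
\end{equation}

We will use the following two results.

\begin{thm}[{\cite[Theorem 5.1]{cgn}; see also \cite[Appendix A]{nguyen}}]\label{thm.cgn}
If $N$ is differentiable away from the origin, then every primitive class in $H_2(T^3,\Z)$ contains a foliation of $T^3$ by area-minimizing tori.
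\end{thm}

\begin{thm}[Laudenbach--Blank \cite{lb}]\label{thm.lb}
Two cohomologous smooth closed $1$-forms without zeros on a closed oriented three-manifold are isotopic.
\end{thm}

\section{Proof of Theorems \ref{thm.rigidity} and \ref{thm.inequality}}

Throughout this section, $N$ is locally $C^{1,1}$ away from the origin. At the almost every $p\in S^2$ where $\nabla N$ is differentiable, let $B_p$ be the restriction of the Hessian of $N$ to $p^\perp$. It is symmetric and non-negative. The main estimate is the following.

\begin{thm}\label{thm.affine}
If $g$ has integrable spread, then
$$4\pi V\leq\int_{S^2}(\det B_p)^{3/4}\,dp.$$
\end{thm}

The right-hand side is the affine surface area of $W$.

\subsection{Basic idea}

Suppose that $N(p)=|p|$ and that the foliations $f_pX_p^\flat$ depend smoothly on $p$. Let $J(p,x)$ be the Jacobian of $p\mapsto X_p(x)$. This map is a diffeomorphism, and so
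$$\int_{S^2}\int_{T^3}|J|\,dV\,dp=4\pi V.$$
Fix $p$, and let $Y_1,Y_2$ be the derivatives of $X_p$ in two orthonormal directions. Differentiating the stable norm twice gives $\int f_p|Y_i|_g^2\,dV=1$, and hence $\int f_p|J|\,dV\leq1$.

On each leaf the fields $Y_i/f_p$ are divergence-free. Their determinant is $J/f_p^2$, and integrating it over the leaves gives $\int|J|/f_p\,dV=1$. The weights $f_p$ and $1/f_p$ cancel in the Cauchy--Schwarz inequality, leaving $\int|J|\,dV\leq1$. Thus $V\leq1$.

\subsection{Preliminaries}

For a rational $q\in S^2$, let $\mathcal F_q$ be the foliation given by Theorem \ref{thm.cgn}. Let $X_q$ be its unit normal, oriented so that the leaves are dual to a positive multiple of $q$.

\begin{lemm}\label{lemm.lipschitz}
There is $r>0$, independent of $q$, such that near each of its points a leaf of $\mathcal F_q$ is a graph over a disc of radius $r$, with uniform bounds on all derivatives. The field $X_q$ is $C$-Lipschitz and is a calibration for $q$.
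\end{lemm}

\begin{proof}
The leaves are two-sided and stable. The first assertion follows from Schoen's curvature estimate \cite{schoen} and Schauder theory.

Two points at distance $\varepsilon\ll r$ lie on local sheets that are equal or disjoint. By the curvature bound, disjoint sheets are nearly parallel, so they are graphs over a common disc. Their difference $\zeta$ has no zeros and solves a uniformly elliptic linear equation. The Harnack inequality and the interior gradient estimate give $|\nabla\zeta|\leq C|\zeta|\leq C\varepsilon$ at the center. Hence the tangent planes are $C$-Lipschitz, and so is $X_q$.

Almost everywhere, the divergence of $X_q$ is the mean curvature of the leaves, which is zero. The flux of $X_q$ through a leaf is the area of that leaf. Therefore $X_q$ is a calibration for $q$.
\end{proof}

\begin{lemm}\label{lemm.excess}
Let $fX^\flat$ be a regular minimal foliation in the direction $p$, and let $X'$ be a calibration for $q\in S^2$. Then
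$$\int_{T^3}f|X-X'|_g^2\,dV=2p\cdot\big(\nabla N(p)-\nabla N(q)\big)\leq C|p-q|^2.$$
\end{lemm}

\begin{proof}
We have $f|X-X'|_g^2=2fX^\flat(X-X')$, so the equality follows from \eqref{pairing}. Since $q\cdot\nabla N(p)\leq N(q)=q\cdot\nabla N(q)$, the middle term is at most $2(p-q)\cdot(\nabla N(p)-\nabla N(q))$.
\end{proof}

For the rest of this section we assume that $g$ has integrable spread. Choose a set $\G=-\G\subset S^2$ of full measure, containing no rational direction, such that each $p\in\G$ has a regular minimal foliation $\alpha_p=f_pX_p^\flat$ with $1/f_p\leq\lambda(p)<\infty$.

By Lemma \ref{lemm.excess}, $X_p$ is the only calibration for $p$, so $X_{-p}=-X_p$. The same lemma gives
\begin{equation}\label{L2}
\|X_p-X_q\|_{L^2}^2\leq C\lambda(p)|p-q|^2
\end{equation}
whenever $p\in\G$ and $q$ is rational or belongs to $\G$. If rational directions $q_j$ tend to $p$, then \eqref{L2} and Lemma \ref{lemm.lipschitz} show that $X_{q_j}\to X_p$ uniformly. Thus $X_p$ is $C$-Lipschitz, and $(p,x)\mapsto X_p(x)$ is continuous on $\G\times T^3$.

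Let $u_p:\R^3\to\R$ be a primitive of the lift of $\alpha_p$. We call its level sets the \emph{leaves} in the direction $p$.

\begin{lemm}\label{lemm.straighten}
Let $p\in\G$.
\begin{itemize}
\item[(i)] There is a bi-Lipschitz homeomorphism $F$ of $T^3$, homotopic to the identity, with $F^*p=\alpha_p$.
\item[(ii)] Each leaf is a connected smooth minimal surface orthogonal to $X_p$, at finite Hausdorff distance from the plane $p^\perp$. If $q_j\to p$ are rational, then near each point $x$ the leaf through $x$ is a smooth limit of the leaves of $\mathcal F_{q_j}$ through $x$.
\end{itemize}
\end{lemm}

\begin{proof}
Choose a smooth vector field $v$ with $\langle v,X_p\rangle\geq1/2$, and let $\varphi_s$ be its flow. Then $\alpha_p(v)\geq c$ almost everywhere, for some $c>0$. Convolution at a small scale produces a smooth closed form $\alpha'$ in the class $p$ with $\alpha'(v)\geq c/2$. Let $u'$ be a primitive of its lift.

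The difference $u_p-u'$ is periodic and Lipschitz. Along every flow line, both $u_p$ and $u'$ increase at a rate bounded above and below. Hence the equation
$$u'(\varphi_{s(x)}(x))=u_p(x)$$
defines a periodic Lipschitz function $s$. The map $F_1(x)=\varphi_{s(x)}(x)$ is Lipschitz, is homotopic to the identity, and satisfies $F_1^*\alpha'=\alpha_p$. Exchanging the roles of $u_p$ and $u'$ produces a Lipschitz inverse. By Theorem \ref{thm.lb} there is a diffeomorphism $F_2$, isotopic to the identity, with $F_2^*p=\alpha'$. This proves (i), with $F=F_2\circ F_1$.

The lift of $F$ is at bounded distance from the identity and maps leaves onto planes parallel to $p^\perp$. This gives the connectedness and the distance bound in (ii).

By Lemma \ref{lemm.lipschitz}, the local leaves of $\mathcal F_{q_j}$ through $x$ subconverge smoothly to a minimal disc $D$ orthogonal to $X_p$. Since $X_p$ is continuous and $f_p$ is bounded, the mollifications of $\alpha_p$ tend to zero uniformly on $X_p^\perp$. Therefore $u_p$ is constant on $D$. As $u_p$ increases strictly along $v$, the leaf through $x$ agrees with $D$ near $x$.
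\end{proof}

\begin{lemm}\label{lemm.transverse}
Let $p\neq\pm q$ be both rational or both in $\G$. Then $X_p(x)\neq\pm X_q(x)$ for every $x\in T^3$.
\end{lemm}

\begin{proof}
Suppose that the leaves $\Sigma_p$ and $\Sigma_q$ through $x$ are tangent at $x$. If they agreed near $x$, they would be equal by unique continuation. This is impossible, because of their homology classes in the rational case and by Lemma \ref{lemm.straighten}(ii) in the other case.

In Fermi coordinates around $\Sigma_p$, the surface $\Sigma_q$ is the graph of a function $\zeta(z)$ with $\zeta(0)=0$ and $d\zeta(0)=0$. Here $z$ is a normal coordinate on $\Sigma_p$ centered at $x$. Both $\zeta$ and $0$ solve the minimal graph equation, so $\zeta$ solves a linear elliptic equation with smooth coefficients. Consequently
$$\zeta=P+O(|z|^{m+1}),\qquad\nabla\zeta=\nabla P+O(|z|^m),$$
where $P\neq0$ is a homogeneous harmonic polynomial of degree $m\geq2$.

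Because $X_q$ is Lipschitz, its values at $(z,0)$ and at $(z,\zeta(z))$ differ by $O(|z|^m)$. Its tangential part along $\Sigma_p$ is therefore
$$X_q^\top=\pm\nabla P+O(|z|^m).$$
Thus $x$ is an isolated zero of $X_q^\top$, with index $1-m<0$.

If $p$ and $q$ are rational, this applies to every zero of $X_q^\top$ on the torus $\Sigma_p$. By the Poincar\'e--Hopf theorem there are no zeros.

If $p,q\in\G$, take rational $p_j\to p$ and $q_j\to q$. On a small circle around $x$ in $\Sigma_p$, the field $X_q^\top$ has non-zero winding number. By Lemma \ref{lemm.straighten}(ii) and the uniform convergence $X_{q_j}\to X_q$, the same is true of $X_{q_j}^\top$ on the boundary of a disc in a leaf of $\mathcal F_{p_j}$, for large $j$. That field then has a zero, contradicting the rational case.
\end{proof}

Fix an oriented $g$-orthonormal frame on $T^3$, so that
$$\Gamma_x:S^2\to S^2,\qquad\Gamma_x(p)=X_p(x),$$
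is defined almost everywhere. If $\rho$ is a rotation of $S^2$ by the angle $s$, then \eqref{L2} gives
$$\int_{S^2}\|X_{\rho p}-X_p\|^2_{L^2}\,dp\leq Cs^2\int_{S^2}\lambda\,dp.$$
Hence the first derivatives of $X_p(x)$ with respect to $p$ belong to $L^2(S^2\times T^3)$, and $\Gamma_x\in W^{1,2}(S^2,S^2)$ for almost every $x$.

For $e\perp p$, let $Y_e$ be the derivative of $X_p$ in the direction $e$. It is a vector field on $T^3$. If $(p,e_1,e_2)$ is an oriented orthonormal basis, the Jacobian of $\Gamma_x$ is
$$J(p,x)=dV(X_p,Y_{e_1},Y_{e_2})(x).$$

\begin{prop}\label{prop.degree}
Either $J\geq0$ or $J\leq0$ almost everywhere on $S^2\times T^3$. Moreover,
$$\int_{S^2}|J(p,x)|\,dp=4\pi\quad\text{for almost every }x.$$
\end{prop}

\begin{proof}
A map in $W^{1,2}(S^2,S^2)$ is the strong limit of the smooth maps obtained by mollifying it with a radial kernel and projecting back to $S^2$ \cite{su}. Its degree, which is the integral of its Jacobian divided by $4\pi$, is therefore an integer that depends continuously on the map.

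Since $\Gamma_x$ is odd, so are these approximations. By Borsuk's theorem, $\deg\Gamma_x$ is odd. By Lemma \ref{lemm.transverse}, $\Gamma_x$ is injective on $\G$. The area formula for Sobolev maps \cite{hajlasz} then gives
$$4\pi\leq\left|\int_{S^2}J\,dp\right|\leq\int_{S^2}|J|\,dp\leq4\pi.$$
Thus $\deg\Gamma_x=\pm1$, and $J(\cdot,x)$ has that sign almost everywhere.

The fields $X_p$ are uniformly Lipschitz, so $|\Gamma_x-\Gamma_{x'}|\leq1$ when $x$ and $x'$ are close. The normalized linear homotopy between these two maps is continuous in $W^{1,2}$. Hence the degree does not depend on $x$.
\end{proof}

\begin{lemm}\label{lemm.energy}
For almost every $p$ and every $e\perp p$, the field $Y_e\in L^2$ is divergence-free and orthogonal to $X_p$, and
$$[Y_e]=B_pe,\qquad\int_{T^3}f_p|Y_e|_g^2\,dV=e\cdot B_pe.$$
\end{lemm}

\begin{proof}
Let $\rho_s$ be a one-parameter group of rotations, and set $e=\frac d{ds}\rho_sp|_{s=0}$. The quotients $(X_{\rho_sp}-X_p)/s$ converge to $Y_e$ in $L^2(S^2\times T^3)$. Along a sequence $s\to0$, they converge in $L^2(T^3)$ for almost every $p$. Fix such a $p$ at which $\nabla N$ is differentiable, and write $q=\rho_sp$.

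The quotients are divergence-free with flux $(\nabla N(q)-\nabla N(p))/s$, and $\langle X_q-X_p,X_p\rangle=-\frac12|X_q-X_p|_g^2$. Passing to the limit gives all the assertions except the last. For that one, Lemma \ref{lemm.excess} and Euler's identity give
\begin{align*}
\int_{T^3}f_p|X_q-X_p|_g^2\,dV&=2\big(N(p)-N(q)-(p-q)\cdot\nabla N(q)\big)\\
&=s^2\,e\cdot B_pe+o(s^2).
\end{align*}
Since $f_p$ is bounded, we may divide by $s^2$ and pass to the limit.

Applying this to a countable dense set of generators, we obtain the assertions for a dense set of $e\perp p$. They extend to every $e$ because $Y_e$ is linear in $e$.
\end{proof}

The next identity provides the second estimate for $J$. Here $f_p$ appears with the opposite exponent.

\begin{prop}\label{prop.dual}
For almost every $p$,
$$\int_{T^3}\frac{|J|}{f_p}\,dV=\det B_p.$$
\end{prop}

\begin{proof}
Let $(p,e_1,e_2)$ be an oriented orthonormal basis and set $Y_i=Y_{e_i}$. Let $F$ be given by Lemma \ref{lemm.straighten}(i). Write $F^*dy=\mu\,dV$, where $dy$ is the volume form of $g_0$. The function $\mu$ is bounded above and below by positive constants. Define vector fields $Z_i\in L^2$ by
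$$Z_i\circ F=\mu^{-1}DF(Y_i).$$
For every constant $1$-form $\xi$ and every smooth function $\chi$, a change of variables and \eqref{pairing} give
$$\int_{T^3}(\xi+d\chi)(Z_i)\,dy=\int_{T^3}F^*(\xi+d\chi)(Y_i)\,dV=\xi\cdot B_pe_i.$$
Thus $Z_i$ is divergence-free for $g_0$ and has mean $B_pe_i$. Also $p\cdot Z_i=0$, because $\alpha_p(Y_i)=0$.

Since $p\cdot DF(X_p)=f_p$, we have
$$\mu J=\det\big(DF(X_p),DF(Y_1),DF(Y_2)\big)=f_p\,\mu^2\det(p,Z_1,Z_2)\circ F.$$
Therefore
\begin{equation}\label{change}
\int_{T^3}\frac J{f_p}\,dV=\int_{T^3}\det(p,Z_1,Z_2)\,dy.
\end{equation}

Let $\xi\neq0$ be an integral covector. The Fourier coefficients $\widehat Z_1(\xi)$ and $\widehat Z_2(\xi)$ are annihilated by $\xi$ and by $p$. These two covectors are independent, because $p$ is not rational. Both coefficients are thus complex multiples of a single real vector, and
$$\det\big(p,\widehat Z_1(\xi),\overline{\widehat Z_2(\xi)}\big)=0.$$
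By Parseval's identity, only the means contribute to \eqref{change}. That integral equals $\det(p,B_pe_1,B_pe_2)=\det B_p\geq0$. Since $J$ does not change sign by Proposition \ref{prop.degree}, the result follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm.affine}]
For almost every $p$, take $e_1,e_2$ to be orthonormal eigenvectors of $B_p$. By Lemma \ref{lemm.energy},
$$\int_{T^3}f_p|J|\,dV\leq\int_{T^3}f_p|Y_{e_1}|_g|Y_{e_2}|_g\,dV\leq(\det B_p)^{1/2}.$$
Combining this with Proposition \ref{prop.dual}, we obtain
$$\int_{T^3}|J|\,dV\leq\left(\int_{T^3}f_p|J|\,dV\right)^{1/2}\left(\int_{T^3}\frac{|J|}{f_p}\,dV\right)^{1/2}\leq(\det B_p)^{3/4}.$$
Integrate over $p$ and apply Proposition \ref{prop.degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rigidity}]
Now $N(p)=|p|$ and $B_p$ is the identity. Lemma \ref{lemm.energy} and Proposition \ref{prop.dual} say that, for almost every $p$,
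$$\int_{T^3}\frac{f_p}2|D\Gamma_x(p)|^2\,dV=1=\int_{T^3}\frac{|J|}{f_p}\,dV.$$
Add these identities, subtract $2\int|J|\,dV$, and integrate over $p$. By Proposition \ref{prop.degree},
\begin{equation}\label{deficit}
1-V=\frac1{8\pi}\int_{S^2}\int_{T^3}\left[\frac{(f_p-1)^2}{f_p}|J|+f_p\Big(\frac12|D\Gamma_x|^2-|J|\Big)\right]dV\,dp.
\end{equation}
Both terms in the integrand are non-negative, so $V\leq1$.

Suppose that $V=1$. For almost every $x$ we then have $\frac12|D\Gamma_x|^2=|J|$ almost everywhere. Thus $\Gamma_x$ is weakly conformal and has energy $4\pi$, the least possible for degree $\pm1$. It is therefore weakly harmonic, and hence smooth by \cite{helein}.

A smooth weakly conformal map of $S^2$ of degree $\pm1$ is a M\"obius transformation, possibly reversing orientation. If it commutes with the antipodal map, it is an isometry. We conclude that $X_p(x)=L(x)p$ almost everywhere, where $L(x):\R^3\to T_xT^3$ is a linear isometry. In particular $|J|=1$, and \eqref{deficit} gives $f_p=1$ for almost every $p$.

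So, for almost every $p$, the form $(Lp)^\flat=\alpha_p$ is closed, coclosed, and in the class $p$. By linearity this holds for every $p\in\R^3$. These forms are harmonic, hence smooth. Integrating them gives a smooth map $\Phi:T^3\to T^3$, homotopic to the identity, with $\Phi^*p=(Lp)^\flat$ for all $p$. Then $\Phi^*g_0=g$, so $\Phi$ is a covering of degree one, that is, a diffeomorphism. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.inequality}]
Let $W^\circ=\{N\leq1\}$ be the polar body of $W$. Since $N$ is $C^{1,1}$, the surface area measure of $W$ is $\det B_p\,dp$. Thus
$$\int_{S^2}N\det B_p\,dp=3|W|,\qquad\int_{S^2}N^{-3}\,dp=3|W^\circ|.$$
The Blaschke--Santal\'o inequality states that $|W||W^\circ|\leq(4\pi/3)^2$, with equality only for ellipsoids (see \cite[Chapter 10]{schneider}). Together with Theorem \ref{thm.affine} and H\"older's inequality, it gives
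$$4\pi V\leq(3|W|)^{3/4}(3|W^\circ|)^{1/4}\leq(12\pi|W|)^{1/2}.$$
This is the stated inequality.

If equality holds, then $W$ is an ellipsoid. In that case $g$ has the stable norm and the volume of some flat metric, and Theorem \ref{thm.rigidity} applies after rescaling. Flat metrics give equality.
\end{proof}

\section{Metrics with symmetry}

\begin{prop}\label{prop.circle}
If $g$ has the stable norm of $g_0$ on $H_2(T^3,\R)$ and admits a free isometric circle action, then $g$ has integrable spread.
\end{prop}

\begin{proof}
Let $K$ generate the action with period one, and let $\kappa\in H_1(T^3,\Z)$ be the class of an orbit. As shown in \cite[Section 5]{nguyen}, the action is that of a trivial circle bundle over $T^2$, so $\kappa\neq0$. It is also shown there that Bangert's two-dimensional theorem \cite{bangert} makes the quotient metric flat after multiplication by $|K|_g^2$.

Pull back the parallel forms of this flat metric. For every $p_0\in S^2$ with $p_0\cdot\kappa=0$, we obtain a smooth regular minimal foliation $f_{p_0}X_{p_0}^\flat$. It satisfies $f_{p_0}\geq1/C$ and $X_{p_0}\perp K$, and $X_{p_0}$ is $C$-Lipschitz.

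Let $q$ be rational with $c=q\cdot\kappa>0$, and set $\phi_q=\langle K,X_q\rangle$. On each leaf of $\mathcal F_q$, the function $\phi_q$ is a Jacobi field. Its integral is the flux of $K$ through the leaf, which is positive because $[K]=V\kappa$. The leaf is stable, so $\phi_q>0$.

The translates of a leaf are area-minimizing. They are therefore calibrated by $X_q$, and so they are again leaves. It follows that $cX_q^\flat/\phi_q$ is a smooth closed form in the class $q$. By \eqref{mass},
\begin{equation}\label{inverse}
\int_{T^3}\frac c{\phi_q}\,dV=1.
\end{equation}
Choose $p_0\perp\kappa$ with $|q-p_0|\leq Cc$. Lemma \ref{lemm.excess} gives $\|X_q-X_{p_0}\|_{L^2}\leq Cc$. Both fields are $C$-Lipschitz, so $\|X_q-X_{p_0}\|_{L^\infty}\leq Cc^{2/5}$. Hence
\begin{equation}\label{phi}
\phi_q\leq Cc^{2/5}.
\end{equation}

Now take any $p\in S^2$ with $c=p\cdot\kappa>0$, and rational $q_j\to p$. After passing to a subsequence, $X_{q_j}$ converges uniformly to a Lipschitz field $X$. The function $\phi=\langle K,X\rangle$ is non-negative, and $1/\phi$ is integrable by \eqref{inverse} and Fatou's lemma.

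Suppose that $\phi(x)=0$. The local leaves of $\mathcal F_{q_j}$ through $x$ subconverge to a minimal disc $D$, on which $\phi$ is a non-negative Jacobi field with a zero. Then $\phi$ vanishes on $D$, so $\phi\leq C\,\mathrm{dist}(\cdot,D)$. This contradicts the integrability of $1/\phi$.

Thus $\phi>0$, and $cX^\flat/\phi$ is a regular minimal foliation in the direction $p$. By \eqref{phi} it satisfies $1/f\leq Cc^{-3/5}$. The case $p\cdot\kappa<0$ follows by changing signs, and $|p\cdot\kappa|^{-3/5}$ is integrable on $S^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.higher}]
Set $k=n-3$ and write
$$g=\bar g+h(dt+\beta,dt+\beta).$$
Here $\bar g$ is a metric on $T^3$ with volume form $d\bar V$, $h$ is a family of inner products on $\R^k$, and $\beta$ is an $\R^k$-valued $1$-form on $T^3$. Put $a=\sqrt{\det h}$ and $d\pi=a\,d\bar V$. Then $\hat g=a\bar g$, and $\pi$ has total mass $\vol_g(T^n)$.

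Averaging the $n$-dimensional version of \eqref{cell} over $T^k$, as is done for circles in \cite[Section 5]{nguyen}, gives
\begin{equation}\label{reduced}
N(p,q)=\inf_{\psi\in C^\infty(T^3)}\int_{T^3}\sqrt{|p+d\psi-q\cdot\beta|_{\bar g}^2+|q|_{h^{-1}}^2}\;d\pi.
\end{equation}
The flat metric has the same form, with constant data $\bar g_0,h_0,\beta_0,a_0$. Set $\rho=a_0/a$.

Taking $q=0$ in \eqref{reduced} shows that $\hat g$ has the stable norm of the flat metric $a_0\bar g_0$, whose volume is $a_0^{1/2}$. Theorem \ref{thm.rigidity} gives
\begin{equation}\label{first}
\int_{T^3}\rho^{-1/2}\,d\pi=a_0^{-1/2}\vol_{\hat g}(T^3)\leq1.
\end{equation}
Taking $p=q\cdot\beta_0$ gives
$$\int_{T^3}|q|_{h^{-1}}\,d\pi\leq N(q\cdot\beta_0,q)=|q|_{h_0^{-1}}.$$
On the unit sphere of $h_0^{-1}$, the mean of $|q|_{h^{-1}}^{-k}$ is $\rho^{-1}$. By Jensen's inequality, the mean of $|q|_{h^{-1}}$ is at least $\rho^{1/k}$, with equality only if $h$ is proportional to $h_0$. Therefore
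\begin{equation}\label{second}
\int_{T^3}\rho^{1/k}\,d\pi\leq1.
\end{equation}
H\"older's inequality with weights $\frac2{k+2}$ and $\frac k{k+2}$, applied to \eqref{first} and \eqref{second}, yields $\vol_g(T^n)\leq1$.

If equality holds, then $\rho=1$ and $h=h_0$. By Theorem \ref{thm.rigidity}, $\bar g=\Phi^*\bar g_0$ for a diffeomorphism $\Phi$ homotopic to the identity. Moreover, a minimizing sequence in \eqref{reduced} with $p=q\cdot\beta_0$ satisfies $d\psi_j\to q\cdot(\beta-\beta_0)$ in $L^1$. Thus $\beta-\beta_0$ is exact, and so $\beta=\Phi^*\beta_0+d\chi$ for some $\chi$. The map $(x,t)\mapsto(\Phi(x),t+\chi(x))$ is an isometry onto the flat metric.

Finally, if $g$ is invariant under translations of the last $n-2$ coordinates, then $\hat g$ has a free isometric circle action, and Proposition \ref{prop.circle} applies.
\end{proof}

\section{Volume spectrum rigidity}

\begin{proof}[Proof of Corollary \ref{cor.spectrum}]
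By the Weyl law \cite{lmn}, the volume spectrum determines the volume, so $\vol_g(T^3)=1$. By \cite[Proposition 6.2]{mns}, which holds for every smooth metric, the first widths of the finite covers determine the stable norm of every rational two-torus. Homogeneity and continuity then give $N(p)=|p|$ for all $p$. The result follows from Theorem \ref{thm.rigidity}.
\end{proof}

\end{document}
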